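\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\D}{{\Delta}}
\newcommand{\G}{{\Gamma}}
\newcommand{\s}{{\sigma}}
\newcommand{\p}{{\partial}}
\newcommand{\vp}{{\varphi}}
\newcommand{\IA}{{\mathbb A}}
\newcommand{\IG}{{\mathbb G}}
\newcommand{\IN}{{\mathbb N}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cN}{{\mathcal N}}
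\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\uk}{\underline{k}}

\begin{document}

\title{Resolution except for free singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the total transform of a hypersurface in a smooth variety of
characteristic zero, in any number of variables, can be made a free divisor in
the sense of Saito, by a projective birational morphism from a smooth variety
that does not modify any normal crossings point. At every point, the strict
transform is then a product of group circulants with subadditive monomial
weights. The main new ingredient is that functorial resolution of an abelian
quotient singularity forces this subadditivity. We also show that a smallest
class of singularities, for resolution except for normal crossings by
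admissible blowings-up, exists only in at most five variables.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
This article concerns Koll\'ar's problem \cite[Problem 9]{Ko} of describing the
singularities that remain when a hypersurface is desingularized without
modifying its normal crossings points. Bierstone, Lairez and Milman \cite{BLM}
solved the problem in four variables by a list of equations. We give an
intrinsic answer in any number of variables: the total transform can always be
made a \emph{free divisor} in a smooth variety (Theorem \ref{thm:main}). This
follows from a single normal form that holds at all points of the transform
(Theorem \ref{thm:normal}). We also determine the dimensions in which there
is a smallest class of remaining singularities (Theorem \ref{thm:smallest}).

We refer to \cite{BMminI} for background. The ground field $\uk$ is
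algebraically closed, of characteristic zero. The letter $Z$ denotes a smooth
irreducible variety of dimension $n$, and $X \subset Z$ a reduced hypersurface.

\begin{definitions}\label{def:nc}
The hypersurface $X$ has \emph{normal crossings of order $k$} (nc$k$) at a
point of $Z$ if it is given there by $y_1\cdots y_k = 0$ in \'etale coordinates.
Let $U \subset Z$ be the open set where $X$ has normal crossings of some order
$k \geq 0$. A normal crossings divisor is \emph{simple} if its irreducible
components are smooth.

A reduced divisor $D \subset Z$ is \emph{free} if the sheaf $T_Z(-\log D)$ of
vector fields tangent to $D$ is locally free \cite{Sa}.
\end{definitions}

Normal crossings divisors are free. If $U$ is to be preserved, then the total
transform of $X$ cannot in general be made normal crossings, as Koll\'ar showed
for the pinch point $z^2 = wy^2$. Our main theorem says that its logarithmic
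tangent sheaf can nevertheless be made a vector bundle.

\begin{theorem}\label{thm:main}
There is a projective birational morphism $\s: Z' \to Z$, with $Z'$ a smooth
variety, such that
\begin{enumerate}
\item[(a)] $\s$ is an isomorphism over $U$, and $E := \s^{-1}(Z\setminus U)$
is a simple normal crossings divisor;
\item[(b)] the reduced total transform $X' + E$ is a free divisor, where $X'$
is the strict transform of $X$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:earlier} \emph{Earlier work.}
Lists of the remaining singularities, with a smooth ambient variety, are given
in \cite{BMminI} for $n \leq 3$, in \cite{BLM} for $n=4$, and by Belotto da
Silva, Bierstone and Ronzon Lavie \cite{BBR} for $n=5$. In arbitrary
dimension, Belotto da Silva and Bierstone \cite{BB}, W{\l}odarczyk \cite{W}, and
Abramovich and Temkin \cite{AT} obtain normal crossings on an orbifold, by
weighted blowings-up. The underlying ambient variety then has quotient
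singularities. In \cite{BB} there is also a group-circulant normal form on a
smooth ambient variety, along the stratum of maximal order, and the problem is
raised of finding more explicit formulas for the other singularities
\cite[\S1.1]{BB}. The orbifold theorem, in the form of \cite{W}, is the
starting point of our proof.
\end{remark}

\begin{remarks}\label{rem:main}
(1) Another natural relaxation of normal crossings would be to ask that
$(Z',X')$ be log canonical. With $Z'$ smooth, this is impossible already for
$n=5$ (Lemma \ref{lem:notlc}).
\smallskip

(2) Theorem \ref{thm:main} concerns birational morphisms, as do
\cite[Problem 9]{Ko} and \cite[Question 1.8]{BMminI}. We do not claim that $\s$
is functorial, or that it is a composite of blowings-up with smooth centres.
\end{remarks}

Bierstone and Milman ask whether there is a smallest class of remaining
singularities \cite[\S1.1]{BMminI}. We answer this question for
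\emph{admissible} blowings-up in the sense of \cite[Def.\,1.6]{BBR}: the centre
is smooth, has simple normal crossings with the exceptional divisor, and the
order of the strict transform is locally constant on it. A \emph{singularity}
means a germ of a hypersurface, up to \'etale (equivalently, formal)
isomorphism.

\begin{definition}\label{def:suff}
A class $\cS$ of singularities in $n$ variables is \emph{sufficient} if every
$X \subset Z$, $\dim Z = n$, has a finite sequence of admissible blowings-up
with centres over $Z \setminus U$, after which all singularities of the strict
transform belong to $\cS$.
\end{definition}

\begin{theorem}\label{thm:smallest}
There is a sufficient class that is contained in every sufficient class if and
only if $n \leq 5$.
\end{theorem}

The case $n \leq 5$ is deduced from the lists of \cite{BMminI, BLM, BBR}; the
main assertion is the case $n \geq 6$. It is one reason to look for a property
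of the remaining singularities, as in Theorem \ref{thm:main}, in place of a
smallest list.

\subsection{Limits of normal crossings points}\label{subsec:limits}
Let $\G$ be a finite abelian group, written additively, and let
$\widehat\G = \Hom(\G,\uk^*)$. Let $w = (w_1,\ldots,w_r)$.

\begin{definition}\label{def:weight}
A \emph{weight} on $\G$ is a map $m: \G \to \IQ_{\geq 0}^r$ such that $m(0)=0$
and $m(a)+m(b)-m(a+b) \in \IZ^r$, for all $a,b \in \G$. It is
\emph{subadditive} if all these vectors lie in $\IN^r$. The \emph{weighted
circulant} of $m$, in variables $x = (x_a)_{a\in\G}$, is
\begin{equation}\label{eq:circ}
\D_m(w,x) := \prod_{\chi\in\widehat\G} \ell_\chi, \qquad
\ell_\chi := \sum_{a\in\G} \chi(a)\, w^{m(a)} x_a .
\end{equation}
\end{definition}

The product is unchanged by each substitution $x_a \mapsto \chi(a)x_a$. So it
involves only monomials $x_{a_1}\cdots x_{a_k}$ with $\sum a_i = 0$, and is
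therefore a polynomial in $(w,x)$. For $\G = \IZ_k$, $r=1$ and $m(a) = a/k$,
$0\leq a<k$, it defines the cyclic singularity cp$k$ of \cite{BLM}. The
group-circulant singularities of \cite{BB} have weights in $[0,1)^r$, and
such weights are subadditive.

\begin{definition}\label{def:form}
A pair of divisors $(X,E)$ has \emph{circulant normal form} at a point if, in
an \'etale neighbourhood,
\begin{equation}\label{eq:form}
X = \Big(\prod_{j=1}^q \D_{m_j}(w,x_j) = 0\Big), \qquad
E = (w_1\cdots w_r = 0),
\end{equation}
where $x_j = (x_{j,a})_{a\in\G_j}$ and
\begin{enumerate}
\item[(i)] each $m_j$ is a subadditive weight on a finite abelian group $\G_j$;
\item[(ii)] $x_{j,a} = 1$ for $(j,a)$ in a set $J$ such that the vectors
$m_j(a)$, $(j,a) \in J$, are linearly independent;
\item[(iii)] the $w_i$ and the remaining $x_{j,a}$ are part of an \'etale
coordinate system. (The coordinates need not vanish at the given point.)
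\end{enumerate}
\end{definition}

For example, the singularities other than normal crossings in the class $\cS$
of \cite{BLM} are obtained as follows, with $E = (w=0)$.
\medskip

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r l | l | l}
 & equation & groups & $J$\\\hline
pp & $x_0^2 - wx_1^2$ & $\IZ_2$ & empty\\
prod & $y(x_0^2 - wx_1^2)$ & $0,\ \IZ_2$ & empty\\
cp3 & $x_0^3 + wx_1^3 + w^2x_2^3 - 3wx_0x_1x_2$ & $\IZ_3$ & empty\\
dpp & $x_0^3 + wx_1^3 + w^2 - 3wx_0x_1$ & $\IZ_3$ & $x_2=1$
\end{tabular}
\end{center}
\medskip

\begin{theorem}\label{thm:free}
If $(X,E)$ has circulant normal form at every point, then $X+E$ is a reduced
free divisor.
\end{theorem}

\begin{theorem}\label{thm:normal}
There is a projective birational morphism $\s: Z' \to Z$, with $Z'$ a smooth
variety, such that condition \emph{(a)} of Theorem \ref{thm:main} holds and
$(X',E)$ has circulant normal form at every point. The subadditive weights can
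be taken from a finite set depending only on $n$.
\end{theorem}

Theorem \ref{thm:main} follows from these two theorems. By condition (ii),
each singularity \eqref{eq:form} is, up to a smooth factor, a neighbour of a
product of weighted circulants (\S\ref{subsec:nbhd}). So no further limits of
neighbours have to be admitted.

Subadditivity is the essential condition: a weighted circulant together with
$E$ is free only if its weight is subadditive (Remark \ref{rem:converse}). We
obtain it by resolving the coarse space of a normal crossings orbifold
functorially, \emph{without reference to $X$}. Automorphisms that do not
preserve $X$ then lift to the resolution, and they impose the inequalities
$m(a+b) \leq m(a)+m(b)$. For this to give \eqref{eq:form}, the stabilizer of
each branch of the orbifold hypersurface has to act trivially on the normal
line to the branch. We arrange this by a global modification beforehand.

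Theorem \ref{thm:free} is proved in Section \ref{sec:circ}. Section
\ref{sec:limits} contains the two lemmas just described. Theorems
\ref{thm:normal} and \ref{thm:smallest} are proved in Sections \ref{sec:main}
and \ref{sec:smallest}, respectively.

\section{Weighted circulant singularities}\label{sec:circ}

We use Saito's criterion \cite[Thm.\,1.8]{Sa}: vector fields
$\xi_1,\ldots,\xi_n$ tangent to a reduced divisor $D = (h=0)$ form a basis of
$T_Z(-\log D)$ if and only if their determinant is a unit times $h$. It is well
known that the pinch point becomes free when a suitable plane is added; see
\cite{MS} for a generalization in a different direction.

\subsection{Logarithmic vector fields}\label{subsec:log}
Let $M$ be the affine space with coordinates $w$, all the $x_{j,a}$, and
further variables $u = (u_l)$. Let $X_M$, $E_M$ be given by \eqref{eq:form}.

\begin{lemma}\label{lem:saito}
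If the weights $m_j$ are subadditive, then $X_M+E_M$ is reduced and free.
\end{lemma}

\begin{proof}
Put $h = w_1\cdots w_r\prod_j \D_{m_j}$. Outside $E_M$, the factors
$\ell_\chi$ of all the $\D_{m_j}$ are \'etale-locally independent linear forms in
the $x_{j,a}$. Since $\D_{m_j}$ is monic in $x_{j,0}$, it is not divisible by
any $w_i$. So $h$ is reduced.

For $i = 1,\ldots,r$, let
\begin{equation}\label{eq:eta}
\eta_i := w_i\frac{\p}{\p w_i}
 - \sum_{j,a} m_j(a)_i\, x_{j,a}\frac{\p}{\p x_{j,a}} .
\end{equation}
This field annihilates each $w^{m_j(a)}x_{j,a}$, so $\eta_i h = h$.

Now fix $j$ and drop it from the notation. For $b \in \G$, let
\begin{equation}\label{eq:delta}
\delta_b := \sum_{a\in\G} w^{m(a)+m(b)-m(a+b)}\, x_a \frac{\p}{\p x_{a+b}} .
\end{equation}
This field is regular because $m$ is subadditive, and
\begin{equation}\label{eq:eigen}
\delta_b\, \ell_\chi = \chi(b)\, w^{m(b)}\, \ell_\chi .
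\end{equation}
Summing over $\chi$, we get $\delta_0\D_m = |\G|\,\D_m$ and $\delta_b\D_m = 0$
for $b\neq 0$. So $\delta_b$ is tangent to $(h=0)$.

Consider the square matrices $P = (\delta_b x_c)_{b,c}$ and
$Q = (\chi(c)w^{m(c)})_{c,\chi}$. Equation \eqref{eq:eigen} says that
$PQ = Q\,\mathrm{diag}(\ell_\chi)$. Since $\det Q \neq 0$, it follows that
$\det P = \D_m$. The matrix of all the fields $\eta_i$, $\delta_{j,b}$,
$\p/\p u_l$ is block triangular, and thus has determinant $h$.
\end{proof}

The field $\delta_b$ is multiplication by $e_b$ in the $\uk[w]$-algebra with
basis $(e_a)$ and products $e_ae_b = w^{m(a)+m(b)-m(a+b)}e_{a+b}$, and $\D_m$ is
the norm form of this algebra. Algebras of this kind describe abelian covers
\cite{Pa}.

\begin{remark}\label{rem:converse}
Conversely, suppose that $m$ is a weight such that $(w_1\cdots w_r\D_m = 0)$
is free at the origin. Let $\cO$ be the local ring of $\IA^r_w$ at $0$. The
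$\cO[x]$-module of logarithmic vector fields is graded by degree in $x$ (where
$\p/\p x_a$ has degree $-1$), so it has a homogeneous basis. Over $\uk(w)$, the
fields $\eta_i$, $\delta_b$ are a basis of degree $0$. Hence our homogeneous
basis has degree $0$, and we can take it to consist of the $\eta_i$ and of
fields $\sum_b c_{ab}\delta_b$, $a \in \G$. Here $c_{ab} \in \cO$, since it is
the coefficient of $x_0\,\p/\p x_b$. By Saito's criterion, $\det(c_{ab})$ is a
unit. So every $\delta_b$ is regular; i.e., $m$ is subadditive.
\end{remark}

\subsection{Neighbouring singularities}\label{subsec:nbhd}
Let $M_J \subset M$ be the affine subspace where $x_{j,a}=1$ for all
$(j,a)\in J$. Circulant normal form means that $(X,E)$ is \'etale-locally the
restriction of $(X_M,E_M)$ to $M_J$.

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $N$ be a common denominator of the weights. The torus $\IG_m^r$ acts on
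$M$ by $w_i \mapsto \lambda_i^N w_i$,
$x_{j,a}\mapsto\lambda^{-Nm_j(a)}x_{j,a}$, preserving $X_M$ and $E_M$. The
action is generated by the fields $N\eta_i$. By Definition
\ref{def:form}(ii), these fields span the normal space of $M_J$ at each of its
points. So the action map $\IG_m^r\times M_J \to M$ is smooth. It pulls back
$X_M+E_M$ to $\IG_m^r\times (X_M+E_M)|_{M_J}$. Both reducedness and freeness
hold at a point if and only if they hold after a smooth pull-back, so the
result follows from Lemma \ref{lem:saito}.
\end{proof}

\subsection{Failure of log canonicity}\label{subsec:lc}

\begin{lemma}\label{lem:notlc}
Let $X \subset Z = \IA^5$ be the hypersurface $\mathrm{cp}4$. Let $Z' \to Z$ be
a proper birational morphism which is an isomorphism over $U$, with $Z'$
smooth. Then $(Z',X')$ is not log canonical.
\end{lemma}

\begin{proof}
The strict transform $S'$ of the $w$-axis is proper and birational over a
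smooth curve, so it is isomorphic to that curve. Choose formal coordinates
$(w,\xi_1,\ldots,\xi_4)$ at the point of $S'$ over $0$, with $S' = (\xi=0)$.
An equation of $X'$ has the form $f = F(w,\xi) + R$, where $F$ is a quartic form
in $\xi$ and $R \in (\xi)^5$.

The normal cones of $X$ and $X'$ agree along the generic point of $S'$.
Therefore $F = c\cdot\mathrm{Norm}(\sum\lambda_j\xi_j)$, where
$c \in \uk(\!(w)\!)$ and $(\lambda_j)$ is a basis of $\uk(\!(w^{1/4})\!)$ over
$\uk(\!(w)\!)$. In the $\uk[\![w]\!]$-lattice spanned by the $\lambda_j$, choose
an element of least order in each class of orders modulo $\IZ$. These elements
are a basis of the lattice. So, after a linear change of $\xi$ and a change of
$c$, the orders $\mu_j$ of the $\lambda_j$ are distinct modulo $\IZ$, and
$\min \mu_j = \mu_1 = 0$. Then $\sum\mu_j \geq 3/2$. The coefficient of
$\xi_1^4$ in $F$ shows that $\ord\, c \geq 0$.

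Consider the monomial valuation with value $1$ on $w$ and $t-\mu_j$ on $\xi_j$,
where $t$ is a large integer. It has value at least $4t$ on $f$. Its log
discrepancy is therefore at most $1 + \sum(t-\mu_j) - 4t \leq -1/2$.
\end{proof}

\section{Limits of normal crossings points}\label{sec:limits}

We use functorial resolution followed by functorial principalization, in the
following form \cite{BMfunct}, \cite[Thms.\,3.35,\,3.36]{KoL}. To a variety $T$
and a generically nonzero ideal $\cJ$ is associated a projective birational
morphism $T' \to T$, with $T'$ smooth, which is an isomorphism over the smooth
points of $T \setminus V(\cJ)$. The inverse image of $V(\cJ)$ is a union of
smooth divisors with normal crossings. The construction, including this
sequence of smooth divisors, commutes with smooth morphisms. Hence it applies
to Deligne--Mumford stacks, and any algebraic group action on $T$ that
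preserves $\cJ$ lifts to $T'$ \cite[3.9.1]{KoL}. We call $T'$ the
\emph{canonical resolution} of $(T,\cJ)$.

\begin{definitions}\label{def:model}
A \emph{model} of $(Z,X)$ is a proper birational morphism $\pi: \cZ\to Z$, where
$\cZ$ is a smooth Deligne--Mumford stack with abelian stabilizers, such that
\begin{enumerate}
\item[(i)] the coarse space $\overline Z$ of $\cZ$ is projective over $Z$;
\item[(ii)] $\pi$ is an isomorphism over $U$, and
$\cE := \pi^{-1}(Z\setminus U)$ is a divisor;
\item[(iii)] $\cX+\cE$ has normal crossings, where $\cX$ is the strict
transform of $X$.
\end{enumerate}
The model is \emph{untwisted} if, at every closed point, the stabilizer $G$
preserves each branch of $\cE$, and the subgroup of $G$ that preserves any
given branch of $\cX$ acts trivially on the normal line to that branch.
\end{definitions}

Condition (i) is preserved by ordinary or weighted blowings-up, since a power
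of a relatively ample line bundle descends to the coarse space.

\subsection{Normal forms}\label{subsec:normal}

\begin{lemma}\label{lem:normal}
Let $\cZ$ be an untwisted model. Let $Z'$ be the canonical resolution of
$\overline Z$ together with the reduced ideal of $\overline Z\setminus U$, and
let $E = Z'\setminus U$. Then $(X',E)$ has circulant normal form at every
point. If the stabilizers of $\cZ$ are annihilated by $N$, then the weights
belong to a finite set depending only on $n$ and $N$.
\end{lemma}

\begin{proof}
\'Etale-locally over a closed point of $\overline Z$, we have $\cZ = [W/G]$,
where $W$ is smooth and affine, and the finite abelian group $G$ fixes a point
$p\in W$. The action is free outside $\cE$. Let $N$ annihilate $G$.

We first linearize. Index the $G$-orbits of branches of $\cX$ at $p$ by
$j=1,\ldots,q$. Choose a branch in the $j$th orbit, and let $H_j$ be its
stabilizer. The branch has an equation $y_j$ which is an eigenfunction of
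$H_j$. Since the model is untwisted, $y_j$ is $H_j$-invariant. Let $\G_j$ be the
character group of $G/H_j$, written additively, and decompose
$$
y_j = \sum_{a\in\G_j} z_{j,a},
$$
where $z_{j,a}$ is an eigenfunction of $G$ with character $a$. The translates
of $y_j$ by $G/H_j = \widehat\G_j$ are the functions $\sum_a\chi(a)z_{j,a}$. They
define the branches in the orbit, and they span the same vector space as the
$z_{j,a}$. The branches of $\cE$ also have equations $v_1,\ldots,v_s$ which are
eigenfunctions. By normal crossings, we can complete $(z,v)$ to a coordinate
system $(z,v,u)$ of eigenfunctions at $p$.

These coordinates give an equivariant morphism $W \to V := \IA^n$, where $G$
acts diagonally on $V$. It is \'etale at the fixed point $p$, so $W/G \to V/G$
is \'etale at the image of $p$. By functoriality, we can replace $W$ by $V$,
with
\begin{equation}\label{eq:linear}
\cX = \Big(\prod_j\prod_{\chi\in\widehat\G_j}\sum_{a\in\G_j}\chi(a)z_{j,a}
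= 0\Big), \qquad \cE = (v_1\cdots v_s = 0).
\end{equation}
The action on $V\setminus\cE$ is free, since this is true near $0$ and the
action is linear. Let $V'$ be the canonical resolution of $V/G$ together with
the reduced ideal of $\cE/G$. Note that $V'$ does not depend on $\cX$.

The diagonal torus of $V$ commutes with $G$ and preserves $\cE$, so its action
lifts to $V'$. Thus $V'$ is a smooth toric variety, proper over $V/G$, and it
is covered by toric charts $\IA^n$. Fix one, with coordinates $t_1,\ldots,t_n$.
The coordinates $z,v,u$ are then multiplicatively independent monomials in
$t_1^{1/N},\ldots,t_n^{1/N}$, with nonnegative exponents.

Let $w_1,\ldots,w_r$ be those $t_i$ which define components of $E$. Each other
divisor $(t_i=0)$ meets $(V\setminus\cE)/G$, over which the quotient map is
\'etale. It is therefore the image of a hyperplane $(z_{j,a}=0)$ or $(u_l=0)$.
Moreover, $t_i$ occurs with exponent $1$ in that coordinate of $V$, and with
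exponent $0$ in all the others. Hence
\begin{equation}\label{eq:monomial}
z_{j,a} = w^{m_j(a)}x_{j,a}, \qquad m_j(a)\in\IQ_{\geq0}^r,
\end{equation}
where $x_{j,a}=1$ for $(j,a)$ in some set $J$, and the remaining $x_{j,a}$ are
distinct coordinates $t_i$, different from the $w_i$. The vectors $m_j(a)$,
$(j,a)\in J$, are linearly independent because the $z_{j,a}$ are
multiplicatively independent. Since $z_{j,a}z_{j,b}/z_{j,a+b}$ is $G$-invariant,
$m_j(a)+m_j(b)-m_j(a+b)\in\IZ^r$.

We claim the following. \emph{Let $\zeta$ be one of the coordinates $z_{j,a}$,
and let $\mu$ be a monomial in the other coordinates of $V$, with the same
character as $\zeta$. Then}
\begin{equation}\label{eq:claim}
\ord_{w_i}\zeta \leq \ord_{w_i}\mu, \qquad i = 1,\ldots,r.
\end{equation}
Indeed, let the additive group act on $V$ by $\zeta\mapsto\zeta+c\mu$, fixing
the other coordinates. This action commutes with $G$ and preserves $\cE$, so it
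lifts to $V'$. The additive group is connected, so it preserves each component
of $E$, and thus the corresponding valuation of $\uk(V)^G$. Applying this to the
invariant function $\zeta^N$, we get
$\ord_{w_i}(\zeta+\mu)^N = \ord_{w_i}\zeta^N$. But $\zeta$ and $\mu$ are
distinct monomials in the $t_i^{1/N}$, so the order of their sum is the minimum
of their orders. This proves \eqref{eq:claim}.

Taking $\zeta=z_{j,0}$ and $\mu=1$, we get $m_j(0)=0$. Taking
$\zeta = z_{j,a+b}$ and $\mu = z_{j,a}z_{j,b}$, where $a,b\neq0$, we get
$m_j(a+b)\leq m_j(a)+m_j(b)$ in each component. So $m_j$ is a subadditive
weight.

By \eqref{eq:linear} and \eqref{eq:monomial}, $X'$ is defined outside $E$ by
$\prod_j\D_{m_j}(w,x_j)$. Since $m_j(0)=0$, we have $(j,0)\notin J$. So the
$j$th factor is monic in the coordinate $x_{j,0}$, and is not divisible by any
$w_i$. The product therefore defines $X'$ in the entire chart, and we have
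\eqref{eq:form}.

Finally, given $n$ and $N$, there are only finitely many diagonal groups $G$
and labellings of the coordinates of $V$. Each determines $V'$, which has
finitely many toric charts.
\end{proof}

\subsection{Untwisting lemmas}\label{subsec:untwist}
Let $Y^\circ$ be the normalization of $X\cap U$. It is smooth and unramified
over $Z$, so it has a normal line bundle $\cN^\circ$. Likewise, if $\cZ$ is a
model, then the normalization $\cY$ of $\cX$ has a normal line bundle $\cN$,
which extends $\cN^\circ$. A point of $\cY$ is a point of $\cX$ together with a
branch, and its stabilizer is the stabilizer of that branch.

\begin{lemma}\label{lem:prep}
There is a projective birational morphism $Z_1\to Z$ with the following
properties.
\begin{enumerate}
\item $Z_1$ is smooth, the morphism is an isomorphism over $U$, and
$E_1 := Z_1\setminus U$ is a simple normal crossings divisor.
\item For every model $\cZ$ that factors through $Z_1$, there is an effective
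divisor $A$ on $\cY$, supported over $\cE$, such that the stabilizers of $\cY$
act trivially on the fibres of $\cN(-A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\to Z$ be the bundle of hyperplanes in $T_Z$, and $L$ its tautological
quotient line bundle. The tangent hyperplanes of the branches define a morphism
$Y^\circ\to P$, which pulls back $L$ to $\cN^\circ$. Let $C$ be the closure of
the image. Then $C \to Z$ is proper, and finite over $U$.

By Raynaud and Gruson \cite[I, Cor.\,5.7.10]{RG}, a bound on the fibre dimension
that holds over $U$ holds everywhere for the strict transform, after a suitable
blowing-up with centre in $Z\setminus U$. So we can make the strict transform
of $C$ finite over the base. It remains finite after further blowing up. By
resolution of singularities, we get $Z_1$ as in (1), such that the strict
transform $C_1$ of $C$ is finite over $Z_1$.

Suppose that $\cZ$ factors through $Z_1$. The closure of the image of $Y^\circ$
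in $C_1\times_{Z_1}\cZ$ is finite and birational over $\cX$. So $\cY$ maps to
this closure, and therefore to the scheme $C_1$. The line bundle $\cN$ and the
pull-back of $L$ agree on $Y^\circ$. Hence $\cN\cong L(A_0)$, for a divisor $A_0$
supported over $\cE$. The pull-back of $E_1$ to $\cY$ has support
$\cY\setminus Y^\circ$, so $A := A_0+dE_1|_{\cY}$ is effective for large $d$. Then
$\cN(-A)\cong L(-dE_1)$ is pulled back from the scheme $C_1$, which proves (2).
\end{proof}

\begin{lemma}\label{lem:untwist}
Let $\cZ$ be a model that factors through $Z_1$. Then there is an untwisted
model $\cZ'$ with a representable morphism $\cZ'\to\cZ$ over $Z$.
\end{lemma}

\begin{proof}
Let $A$ be given by Lemma \ref{lem:prep}. In an \'etale chart of $\cZ$, choose
coordinates $(y,v,u)$ with $\cX=(y_1\cdots y_k=0)$ and $\cE=(v_1\cdots v_s=0)$.
On the branch $(y_i=0)$, the divisor $A$ is defined by a monomial $\vp_i$ in
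$v$. The ideal
$$
\cI := \prod_{i=1}^k\,(y_i,\vp_i)
$$
is the product, over the branches, of the ideals of $A$ in the ambient chart.
So it is independent of the coordinates and of the ordering of the branches,
and defines an ideal on $\cZ$ which is trivial over $U$.

Blow up $\cI$, and let $\cZ'$ be the canonical resolution of the blown-up stack
together with the pull-back of the ideal of $\cE$. The morphism $\cZ'\to\cZ$ is
representable and projective, and is an isomorphism over $U$. The divisor
$\cE' = \cZ' \setminus U$ is a union of smooth divisors on $\cZ'$, so its
branches are preserved by the stabilizers.

To compute locally, we can assume that the chart is $\IA^n$. The blowing-up of
$\cI$ is the closure of the graph of the $k$ rational functions $y_i/\vp_i$. It
is covered by charts indexed by the subsets $I\subset\{1,\ldots,k\}$, in which
$y_i' := y_i/\vp_i$ is regular for $i\in I$, and $\vp_i/y_i$ is regular for
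$i\notin I$. Such a chart is a product $\IA^I\times T_I$, where $\IA^I$ has
coordinates $y_i'$ and
$$
T_I = \Spec\uk\big[v,\,u,\,y_i,\,\vp_i/y_i : i\notin I\big].
$$
The ideal of $\cE$ is pulled back from $T_I$. For $i\notin I$, the function
$y_i$ is invertible outside $\cE$. So the strict transform of $\cX$ is
$(\prod_{i\in I}y_i'=0)$.

By functoriality, $\cZ'$ is given over this chart by $\IA^I\times T_I'$, where
$T_I'$ is the canonical resolution of $T_I$ and the ideal $(v_1\cdots v_s)$. The
divisors $\cX'$ and $\cE'$ come from the first and second factor, respectively.
Thus $\cX'+\cE'$ has normal crossings, and $\cZ'$ is a model.

The conormal bundle of the branch $(y_i'=0)$ is generated by $y_i/\vp_i$. Hence
the identity on $Y^\circ$ extends to an isomorphism of $\cN'$ with the pull-back
of $\cN(-A)$. The stabilizers act trivially on the fibres of the latter, so
$\cZ'$ is untwisted.
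\end{proof}

\section{Free singularities in any number of variables}\label{sec:main}

\begin{proof}[Proof of Theorems \ref{thm:normal} and \ref{thm:main}]
There are three steps. The first two prove Theorem \ref{thm:main}, and the
third serves only to bound the weights.
\medskip

\noindent
(I) Take $(Z_1,E_1)$ from Lemma \ref{lem:prep}, and let $X_1$ be the strict
transform of $X$. By \cite[Thm.\,2.0.2]{W}, there is a finite sequence of
stack-theoretic weighted blowings-up $\cZ\to Z_1$, which is an isomorphism
wherever $X_1+E_1$ has normal crossings, and after which the strict transforms
of $X_1$ and $E_1$ together with the exceptional divisor form a normal crossings
divisor.

The stabilizers of $\cZ$ are abelian, since they act faithfully on the direct
sum of the tautological line bundles of the weighted blowings-up. All centres
lie over $E_1$. So $\cZ$ is a model that factors through $Z_1$.
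\medskip

\noindent
(II) By Lemma \ref{lem:untwist}, we can assume that $\cZ$ is untwisted. Lemma
\ref{lem:normal} then provides a smooth variety $Z'$, projective over $Z_1$, on
which $(X',E)$ has circulant normal form. Condition (a) of Theorem
\ref{thm:main} holds by the properties of canonical resolution. Condition (b)
holds by Theorem \ref{thm:free}.
\medskip

\noindent
(III) Each group $\G_j$ in (II) has order at most $n$, since its order is the
number of branches in an orbit. Set $N=n!$. A weight is a homomorphism modulo
$\IZ^r$, so all the vectors $Nm_j(a)$ are integral.

Let $\cZ_2\to Z'$ be the stack obtained by taking an $N$th root of each
component of $E$. It is smooth, and its stabilizers are abelian groups
annihilated by $N$. The factors $\ell_\chi$ in \eqref{eq:circ} are
\'etale-locally regular functions on $\cZ_2$. Each defines a smooth
hypersurface, since its derivative with respect to $x_{j,0}$ is $1$. So all
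branches of the reduced inverse image of $X'+E$ are smooth.

Choose an \'etale atlas $W\to\cZ_2$ on which this divisor has smooth
irreducible components. In particular, it has simple normal crossings over $U$.
By resolution except for simple normal crossings
\cite[Thm.\,1.5, Rem.\,1.6, Sect.\,3]{BMminI}, \cite{BDMV}, the total transform
can be made a simple normal crossings divisor by smooth blowings-up that
preserve the simple normal crossings locus. This procedure is functorial for
\'etale morphisms that preserve the number of irreducible components at every
point. Both projections $W\times_{\cZ_2}W\to W$ have this property, because the
components are smooth. So the blowings-up descend to $\cZ_2$.

We obtain a model that factors through $Z_1$ and has stabilizers annihilated by
$n!$. The latter property is preserved by the representable morphism of Lemma
\ref{lem:untwist}. We now repeat (II) with this model, and apply the last
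assertion of Lemma \ref{lem:normal}.
\end{proof}

\section{The smallest class of singularities}\label{sec:smallest}
In this section, we prove Theorem \ref{thm:smallest}.

\subsection{At most five variables}\label{subsec:five}
Consider the hypersurfaces
\begin{equation}\label{eq:standard}
\mathrm{cp}k_1\times\cdots\times\mathrm{cp}k_q \subset \IA^n_{(w,x,u)},
\qquad k := k_1+\cdots+k_q\leq n-1,
\end{equation}
defined by products of cyclic singularities in separate variables $x_j$ and
one common variable $w$. Let $\cS_0$ consist of nc$n$ and the singularities at
all points of these hypersurfaces.

\begin{lemma}\label{lem:forced}
For every $n$, each sufficient class contains $\cS_0$.
\end{lemma}

\begin{proof}
This is clear for normal crossings. Let $X$ be \eqref{eq:standard}, with some
$k_j\geq2$. The locus of order $k$ of $X$ is $(x=0)$. This is clear where
$w\neq0$. At a point where $w=0$ and $x_j\neq0$, let $a$ be the least index with
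$x_{j,a}\neq0$; then the $j$th factor has order $a<k_j$ in the $w$-direction.

Let $T=(x=w=0)$. An admissible centre over $Z\setminus U$ either misses the
generic point of $T$ or coincides there with $T$. The blowing-up of $T$
reproduces \eqref{eq:standard} in the $w$-chart. By induction, after any
sequence as in Definition \ref{def:suff}, the strict transform has an open
subset isomorphic to an open subset of $X$ that meets $T$. Such a subset
contains every singularity of $X$, as we see by translating $u$, scaling $x$,
and using the torus action of \S\ref{subsec:nbhd}.
\end{proof}

For $n\leq5$, the class $\cS_0$ together with one further normal form is
sufficient \cite[Thm.\,1.7 and \S1.1]{BBR} (see also \cite[\S1.1]{BB}). Write
$\D_4$ for the norm from $\uk[w^{1/4}]$ to $\uk[w]$, and put $v=w^{1/4}$. The
further normal form, which occurs for $n=5$, is
\begin{equation}\label{eq:extra}
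\D_4\big(x_0+x_1v+v^2+cv^3\big)=0,
\end{equation}
with $c=x_2x_3$. It is in fact isomorphic to a singularity in $\cS_0$. Indeed,
$$
x_0+x_1v+v^2+cv^3=(x_0'+x_1'v+v^2)(e+cv),
$$
where $e=1-cx_1'$, $x_0=ex_0'$ and $x_1=ex_1'+cx_0'$. This is an \'etale
coordinate change at $0$, and $\D_4(e+cv)$ is a unit. So \eqref{eq:extra} defines
the same singularity for $c=x_2x_3$, for $c=0$ and for $c=x_3$. The last of
these is a neighbour of cp$4$, by \S\ref{subsec:nbhd}.

Thus $\cS_0$ is sufficient for $n\leq5$, and it is the smallest sufficient
class, by Lemma \ref{lem:forced}.

\subsection{Six or more variables}\label{subsec:six}
Let $n\geq6$ and $k=n-2$. For any $X\subset Z$, the nc$k$ points form a smooth
surface $S$ (perhaps empty). The orderings of the $k$ branches form a torsor
over $S$ under the symmetric group. Let $\widehat S$ be the normalization of the
closure $\overline S$ in this torsor. We call $p\in X$ \emph{noncyclic} if some
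point of $\widehat S$ over $p$ has a noncyclic stabilizer.

This property depends only on the singularity at $p$, and no normal crossings
point has it. A subgroup that fixes a curve of $\widehat S$ pointwise acts
faithfully on the normal line at a general point of the curve, so it is cyclic.
Therefore $X$ has only finitely many noncyclic points.

We will consider singularities which can be written in formal coordinates as
\begin{equation}\label{eq:double}
\big(z_1^2-g_1(t)\big)\big(z_2^2-g_2(t)\big)\,x_1\cdots x_{n-6}=0,
\qquad d_i:=\ord\,g_i\geq2,
\end{equation}
where $t=(t_1,\ldots,t_4)$. These singularities have order $k$.

\begin{lemma}\label{lem:persist}
Suppose that $X$ has the form \eqref{eq:double} at $p$. After an admissible
blowing-up with centre through $p$, the strict transform has the same form at
every point of order $k$ over $p$. The new $g_i$ is the old one divided by the
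square of an equation of the exceptional divisor.
\end{lemma}

\begin{proof}
Every factor of \eqref{eq:double} has constant order on the centre. So the
centre lies in $(z=x=0)$, and we can assume that it is
$(z=x=t_1=\cdots=t_c=0)$, with $g_i\in(t_1,\ldots,t_c)^2$.

In the $x_j$-chart, the strict transform of $(x_j=0)$ is empty. In the
$z_i$-chart, the strict transform of the $i$th factor restricts to $1-Q$ on the
fibre over $p$, where $Q$ is a quadratic form; so it has order at most $1$.
Hence a point of order $k$ lies in none of these charts. It lies in a
$t_l$-chart, at $z=x=0$, where the assertion is immediate.
\end{proof}

\begin{lemma}\label{lem:change}
Suppose that $X$ has the form \eqref{eq:double} at a noncyclic point $p$. After
blowing up $p$, no point over $p$ has the same singularity as $p$.
\end{lemma}

\begin{proof}
Let $T$ be a formal branch of $\overline S$ at $p$, and $K$ its field of
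fractions. At the generic point of $T$, each factor $z_i^2-g_i$ is nc$2$, and
the $x_j$ vanish. So $T\subset(z=x=0)$ and
\begin{equation}\label{eq:eh}
g_i=e_ih_i^2 \quad\text{in } \uk[\![t]\!],
\end{equation}
where $h_i$ is irreducible and vanishes on $T$, while $e_i$ does not vanish
identically on $T$. The elements $h_1,h_2$ are not associates, because the four
branches $z_i\pm\sqrt{e_i}\,h_i$ are transverse.

The stabilizer corresponding to $T$ is the Galois group of
$K(\sqrt{e_1},\sqrt{e_2})$ over $K$. Choose $T$ so that this group is
noncyclic; i.e., $e_1,e_2$ are independent modulo squares in $K$. Units of
$\uk[\![t]\!]$ are squares, so neither $e_i$ is a unit, and $d_i\geq3$.
Moreover, neither $g_i$ is a square. Hence the factors $z_i^2-g_i$ define the
two singular irreducible components of the germ. The singular scheme of the
$i$th component is defined by $z_i$, $g_i$ and the first derivatives of $g_i$,
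so its Hilbert function determines $d_i$. Thus $d_1+d_2$ is an invariant of the
singularity.

Suppose that a point $p'$ over $p$ has the same singularity. By Lemma
\ref{lem:persist}, it has the form \eqref{eq:double} with
$g_i'=\tau^{d_i-2}\tilde g_i$, where $\tau$ defines the exceptional divisor and
$\tilde g_i$ is the strict transform of $g_i$. By invariance of $d_1+d_2$,
\begin{equation}\label{eq:four}
\ord_{p'}\tilde g_1+\ord_{p'}\tilde g_2=4.
\end{equation}

Choose a branch $T'$ at $p'$ with noncyclic group, and write
$g_i'=e_i'(h_i')^2$ as in \eqref{eq:eh}. Since $\tau$ divides both $g_i'$, it
cannot vanish on $T'$; otherwise, both $h_i'$ would be associates of $\tau$. So
$(h_i')^2$ divides $\tilde g_i$. By \eqref{eq:four}, both quotients are units.
Each $e_i'$ is therefore a unit times a power of $\tau$, and the group of $T'$
has order at most $2$. This is a contradiction.
\end{proof}

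\begin{proof}[Proof of Theorem \ref{thm:smallest}]
It remains to treat $n\geq6$. Suppose that $\cS$ is a sufficient class contained
in all others. Let $X\subset\IA^n$ be the hypersurface
$$
(z_1^2-w_1y_1^2)(z_2^2-w_2y_2^2)\,x_1\cdots x_{n-6}=0,
$$
and let $X'$ be a transform as in Definition \ref{def:suff}, with all
singularities in $\cS$.

We find a noncyclic point of $X'$ by the fixed point argument of Koll\'ar and
Szab\'o \cite[Appendix]{RY}. A component of $\widehat S$ over the plane
$(x=y=z=0)$ is the plane with coordinates $\sqrt{w_1},\sqrt{w_2}$, on which
$\IZ_2\times\IZ_2$ acts by signs. The corresponding component for $X'$ maps to
it by an equivariant proper birational morphism. The lexicographic monomial
valuation at the origin is invariant, and has residue field $\uk$. Its centre
on the latter component is therefore a fixed closed point. The image $p\in X'$
of this point is noncyclic.

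The order of $X'$ at $p$ is at least $k$. The maximum order of $X$ is $k$, and
admissible blowings-up do not increase the order. So $p$ and all its images
have order $k$. By Lemma \ref{lem:persist}, the singularity $\mathfrak s\in\cS$
of $X'$ at $p$ has the form \eqref{eq:double}.

Now, any hypersurface in $n$ variables has only finitely many points with
singularity $\mathfrak s$, and none of them is a normal crossings point. The
blowing-up of these points is admissible. By Lemma \ref{lem:change}, it leaves
no point with singularity $\mathfrak s$. So the class of all singularities other
than $\mathfrak s$ is sufficient. It does not contain $\cS$, which is a
contradiction.
\end{proof}

\end{document}
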